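\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\NN}{\mathbf N}
\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\HD}{H^1_{\rm Dunkl}}
\newcommand{\BMO}{{\rm BMO}(\mathbf X)}
\newcommand{\Sj}{\mathbf S^{\{j\}}}

\begin{document}

\title[Uchiyama's theorem in the Dunkl setting]
{A direct proof of the characterization of $H^1$\\
by systems of singular integrals\\ in the Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta=(\theta_0,\dots,\theta_d)$ be a system of Dunkl multipliers, smooth on
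$\RN\setminus\{0\}$ and homogeneous of degree zero, such that $\theta(\xi)$ and
$\theta(-\xi)$ are linearly independent for every $\xi\ne0$. For
$\theta_0\equiv1$, Dziuba\'nski and Hejna showed that the associated singular
integrals characterize the Hardy space $\HD$. They did so by adapting Uchiyama's
constructive decomposition of ${\rm BMO}$ functions. We give a short direct proof,
which does not need $\theta_0\equiv1$. It rests on a pointwise bound for the square
function by the defect in Jensen's inequality for the Poisson semigroup. The
Fefferman--Stein decomposition of compactly supported ${\rm BMO}$ functions follows
by duality, with bounded terms of any prescribed polynomial decay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Stein--Weiss \cite{SW} and Fefferman--Stein \cite{FS}, an integrable
function lies in $H^1(\RN)$ exactly when its Riesz transforms are integrable. One
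may ask which other singular integrals can play this role. Let us call a complex
valued function a \emph{homogeneous multiplier} if it is $C^\infty$ on
$\RN\setminus\{0\}$ and homogeneous of degree zero. Uchiyama \cite{U} proved that a
system $\theta=(\theta_0,\dots,\theta_d)$ of homogeneous multipliers characterizes
$H^1(\RN)$ whenever
\begin{equation}\label{star}\tag{$\star$}
\operatorname{rank}\begin{pmatrix}
\theta_0(\xi)&\theta_1(\xi)&\ldots&\theta_d(\xi)\\
\theta_0(-\xi)&\theta_1(-\xi)&\ldots&\theta_d(-\xi)
\end{pmatrix}=2\quad\text{for all }\xi\ne0.
\end{equation}
The necessity of this condition goes back to Janson \cite{J}. Dziuba\'nski and Hejna
\cite{DH} carried Uchiyama's theorem over to the rational Dunkl setting. The purpose
of this paper is to give a short proof of their result.

Fix a root system $R$ in $\RN$ and a multiplicity function $k\ge0$. Put
\[
dw(\x)=\prod_{\alpha\in R}|\langle\alpha,\x\rangle|^{k(\alpha)}\,d\x,\qquad
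\NN=N+\sum_{\alpha\in R}k(\alpha),
\]
and write $\|\cdot\|_p$ for the norm of $L^p(dw)$. Let $\F$ be the Dunkl transform and
$\Delta_k$ the Dunkl Laplacian. The Hardy space $\HD$ consists of those
$f\in L^1(dw)$ for which
\[
\|f\|_{\HD}=\int_{\RN}\sup_{\|\x-\x'\|^2<t}|e^{t\Delta_k}f(\x')|\,dw(\x)<\infty .
\]
Set $\Sj f=\F^{-1}(\theta_j\F f)$. For $f\in L^1(dw)$ this is a tempered
distribution. It belongs to $L^1(dw)$ precisely when $\theta_j\F f$ agrees on
$\RN\setminus\{0\}$ with the Dunkl transform of an $L^1(dw)$-function.

\begin{theorem}\label{teo:main}
Let $(\theta_0,\dots,\theta_d)$ be a system of homogeneous multipliers satisfying
\eqref{star}. A function $f\in L^1(dw)$ is in $\HD$ if and only if
$\Sj f\in L^1(dw)$ for $0\le j\le d$. In this case, with $C$ independent of $f$,
\[
C^{-1}\|f\|_{\HD}\le\sum_{j=0}^d\|\Sj f\|_1\le C\|f\|_{\HD}.
\]
\end{theorem}

The main theorem of \cite{DH} is the case $\theta_0\equiv1$. The system formed by the
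identity and the Dunkl--Riesz transforms had been treated earlier by Anker,
Dziuba\'nski, and Hejna \cite{ADH}, by means of subharmonicity. For general systems,
the only proof known to us is that of \cite{DH}. Following Uchiyama \cite{U} and
Christ--Geller \cite{CG}, it first constructs a Fefferman--Stein decomposition of
${\rm BMO}$ functions on $\mathbf X=(\RN,\|\x-\y\|,dw)$, and then applies duality.
That decomposition is the second main result of \cite{DH}. We deduce it from
Theorem~\ref{teo:main}. Our argument is not constructive, but it adds a pointwise
decay estimate.

\begin{theorem}\label{teo:FS}
Assume in addition that $\theta_0\equiv1$, and let $L\ge\NN$. There is $C>0$ such
that for every $r>0$ and every $b\in\BMO$ supported in $B(0,r)$ one has
\[
b=g_0+\sum_{j=1}^d\mathbf S^{\{j\}*}g_j,\qquad
\sum_{j=0}^d|g_j(\x)|\le C\|b\|_{\BMO}\Big(1+\frac{\|\x\|}{r}\Big)^{-L}
\]
for some functions $g_j$. In particular, $g_j\in L^2(dw)$ and
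$\sum_j\|g_j\|_\infty\le C'\|b\|_{\BMO}$.
\end{theorem}

Here is the idea of the proof of Theorem~\ref{teo:main}. Let $P_t$ be the Poisson
semigroup, $F=(\Sj f)_{j=0}^d$, and $u_t=P_tF$. The defect in Jensen's inequality,
\[
\delta_t=P_t\|u_t\|-\|P_tu_t\|\ge0,
\]
has integral $\|u_t\|_1-\|u_{2t}\|_1$. Its total over all scales therefore telescopes
and is bounded by $\|F\|_1$. If $\delta_t(\x)$ is small, then near $\x$ the function
$u_t$ is close to a real function times a fixed vector. Condition \eqref{star} says
that $P_tf$ can be recovered from $u_t$ modulo such products. In the classical case
this yields
\[
|t\partial_tP_{2t}f|^2\le C\,\delta_t\,P_t\|u_t\| ,
\]
and the Cauchy--Schwarz inequality gives $\|f\|_{H^1}^2\le C\|F\|_1\|f\|_{H^1}$. In
the Dunkl setting the reflections add one error term, which is absorbed. No
Chang--Fefferman decomposition, Carleson measure, regularity estimate for kernels, or
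inductive construction is needed.

Apart from the basic properties of $\F$, three known facts enter the proof of
Theorem~\ref{teo:main}: the Poisson kernel bounds \eqref{eq:poisson}, the maximal and
square function characterizations \eqref{eq:H1} of $\HD$, and the boundedness
\eqref{eq:mult} of multipliers on $\HD$. None of them involves \eqref{star}, and no
result of \cite{DH} is used.

The argument borrows several ideas. Bounding a square function by the geometric mean
of a maximal function and telescoping increments of the $L^1$-norm is a martingale
technique. Bourgain \cite{B} used it for Hardy martingales, see also M\"uller
\cite{M}. Increments of the $L^1$-norm were used to detect closeness to a positive
function times a fixed vector by Ayoush, Stolyarov, and Wojciechowski \cite{ASW} for
martingales, and by Stolyarov \cite{S} for heat extensions.
Lemma~\ref{lem:algebra} is a dual form of Uchiyama's \cite[Lemma 2.2]{U}.
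Lemma~\ref{lem:Schwartz} and the identity behind it are due to Dziuba\'nski and Hejna
\cite{DH-transl}, and we include a short proof. Lemma~\ref{lem:max} is a variant of
the tangential maximal estimate of \cite{FS}. Localization by commutators, as in
Section~\ref{sec:FS}, is customary for local Hardy spaces; see \cite{H} for a recent
instance in the Dunkl setting.

\section{Preliminaries}

General references for this section are \cite{R} and \cite{ADH}. The roots are
normalized by $\|\alpha\|^2=2$, so the corresponding reflections are
$\sigma_\alpha\x=\x-\langle\alpha,\x\rangle\alpha$. They generate a finite group $G$,
which preserves $k$ and $dw$. The orbit distance
$d(\x,\y)=\min_{\sigma\in G}\|\sigma\x-\y\|$ satisfies the triangle inequality, and
$\big|\|\x\|-\|\y\|\big|\le d(\x,\y)\le\|\x-\y\|$. For Euclidean balls we have
$w(B(t\x,tr))=t^{\NN}w(B(\x,r))$ and
\begin{equation}\label{eq:growth}
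C^{-1}(r/t)^N\le\frac{w(B(\x,r))}{w(B(\x,t))}\le C(r/t)^{\NN}
\quad\text{for } r\ge t>0 .
\end{equation}
By $G$-invariance, it follows that
\begin{equation}\label{eq:centers}
w(B(\x,r))\le C(r/t)^{\NN}w(B(\y,t))\quad\text{for } r\ge\max(t,d(\x,\y)).
\end{equation}
We also write $\|\cdot\|$ for the Euclidean norm of a complex vector.

The Dunkl operators
\[
T_jf=\partial_jf+\sum_{\alpha\in R}\frac{k(\alpha)}2\alpha_jf^{\{\alpha\}},\qquad
f^{\{\alpha\}}(\xi)=\frac{f(\xi)-f(\sigma_\alpha\xi)}{\langle\alpha,\xi\rangle},
\]
are skew-symmetric with respect to $dw$. Directly from the definition,
\begin{equation}\label{eq:Leibniz}
T_j(fg)=(T_jf)g+f\partial_jg
+\sum_{\alpha\in R}\frac{k(\alpha)}2\alpha_j(f\circ\sigma_\alpha)g^{\{\alpha\}}.
\end{equation}
The map $f\mapsto f^{\{\alpha\}}$ is continuous on $\mathcal S(\RN)$. To see this, use
the quotient when $|\langle\alpha,\xi\rangle|>1$, and the formula
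$f^{\{\alpha\}}(\xi)=\int_0^1\partial_\alpha f(\xi-s\langle\alpha,\xi\rangle\alpha)\,ds$
otherwise.

The Dunkl kernel $E$ satisfies $|E(i\xi,\x)|\le1$ and
\[
T_{j,\xi}E(i\xi,\x)=ix_jE(i\xi,\x),\quad \overline{E(i\xi,\x)}=E(-i\xi,\x),\quad
E(i\sigma_\alpha\xi,\x)=E(i\xi,\sigma_\alpha\x).
\]
For fixed $\x$, all derivatives of $\xi\mapsto E(i\xi,\x)$ are bounded. The Dunkl
transform
\[
\F f(\xi)=c_k^{-1}\int_{\RN}E(-i\xi,\x)f(\x)\,dw(\x),\qquad
c_k=\int_{\RN}e^{-\|\x\|^2/2}\,dw(\x),
\]
extends to a unitary operator on $L^2(dw)$, and $\F^{-1}f(\x)=\F f(-\x)$.

For a bounded function $m$ let $m(tD)f=\F^{-1}(m(t\,\cdot)\F f)$. If moreover
$m\in L^1(dw)$, then $m(tD)$ acts on $L^1(dw)$- and $L^2(dw)$-functions as the
integral operator with the kernel
\begin{equation}\label{eq:kernel}
K_{m,t}(\x,\y)=c_k^{-2}\int_{\RN}m(t\xi)E(i\xi,\x)E(-i\xi,\y)\,dw(\xi)
=t^{-\NN}K_{m,1}(\x/t,\y/t).
\end{equation}
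The choices $m(\xi)=e^{-\|\xi\|}$ and $m(\xi)=\|\xi\|e^{-\|\xi\|}$ give the Poisson
semigroup $P_t$ and the operators $Q_t=-t\partial_tP_t$. The kernel $p_t(\x,\y)$ of
$P_t$ is positive and symmetric, and has integral $1$ in each variable. By
\cite[Proposition 5.1(a)]{ADH},
\begin{equation}\label{eq:poisson}
\frac{t}{t+\|\x-\y\|}\,\frac{C^{-1}}{w(B(\x,t+\|\x-\y\|))}\le p_t(\x,\y)\le
\frac{t}{t+d(\x,\y)}\,\frac{C}{w(B(\x,t+d(\x,\y)))}.
\end{equation}

We shall work with two majorants,
\begin{align*}
\KK_t(\x,\y)&=\frac{t}{t+\|\x-\y\|}\,\frac1{w(B(\x,t+d(\x,\y)))},\\
\LL_t(\x,\y)&=\Big(\frac{t}{t+d(\x,\y)}\Big)^{1/2}\frac1{w(B(\x,t+d(\x,\y)))}.
\end{align*}
Thus $\KK_t\le\LL_t$ and $p_t\le C\LL_t$. By \eqref{eq:centers},
\begin{equation}\label{eq:K}
\KK_t(\x',\y)\le C\KK_t(\x,\y)\ \text{ for }\|\x-\x'\|\le2t,\qquad
\int_{\RN}\KK_t(\x,\y)\,dw(\x)\le C.
\end{equation}
For the integral, note that the set $\{\x:2^{n-1}t\le t+d(\x,\y)<2^nt\}$, $n\ge1$,
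contributes at most $C2^{-n}$.

\section{Homogeneous multipliers and their kernels}

\subsection{Meaning of condition \texorpdfstring{\eqref{star}}{(star)}}
The rank condition is used only through the following lemma.

\begin{lemma}\label{lem:algebra}
Assume \eqref{star}. For every unit vector $\nu\in\mathbb C^{d+1}$ there is a row
$\Theta_\nu$ of $2d+2$ homogeneous multipliers with the following property. If $f$,
$F=(\Sj f)_{j=0}^d$, and a real valued function $\rho$ are in $L^1(dw)$, then
\[
\F f=\Theta_\nu\begin{pmatrix}\F V\\ \F\overline V\end{pmatrix}
\quad\text{on }\RN\setminus\{0\},\qquad\text{where } V=F-\rho\nu .
\]
Each derivative of $\Theta_\nu$ is bounded on the unit sphere, uniformly in $\nu$.
\end{lemma}

\begin{proof}
Regard $\theta$ and $\nu$ as columns. Since $\F\bar g(\xi)=\overline{\F g(-\xi)}$ and
$\bar\rho=\rho$,
\[
\begin{pmatrix}\F V\\ \F\overline V\end{pmatrix}
=\Gamma_\nu\begin{pmatrix}\F f\\ \F\bar f\\ \F\rho\end{pmatrix},\qquad
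\Gamma_\nu(\xi)=\begin{pmatrix}\theta(\xi)&0&-\nu\\
0&\overline{\theta(-\xi)}&-\bar\nu\end{pmatrix}.
\]
Let $(a,b,c)$ be in the kernel of $\Gamma_\nu(\xi)$. If $c\ne0$, then the nonzero
vector $\nu$ is a multiple of both $\theta(\xi)$ and $\theta(-\xi)$, contrary to
\eqref{star}. So $c=0$, and then $a=b=0$. Therefore $\Gamma_\nu$ has the left inverse
$(\Gamma_\nu^*\Gamma_\nu)^{-1}\Gamma_\nu^*$, which is jointly smooth in $(\xi,\nu)$ and
homogeneous of degree zero in $\xi$. Take its first row as $\Theta_\nu$. The uniform
bounds follow by compactness.
\end{proof}

\subsection{Size of integral kernels}

\begin{lemma}[cf. {\cite[Theorem 4.1]{DH-transl}}]\label{lem:Schwartz}
For every $M\ge0$, uniformly for $m$ in a bounded subset of $\mathcal S(\RN)$,
\[
|K_{m,t}(\x,\y)|\le C\Big(1+\frac{d(\x,\y)}t\Big)^{-M}\KK_t(\x,\y).
\]
\end{lemma}

\begin{proof}
By scaling, let $t=1$. Write $K_m=K_{m,1}$ and $v(\x)=w(B(\x,1))$. We have
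$|m(\xi)|\le C(1+\|\xi\|)^{-\NN-1}\le C'\int_0^1s^{\NN}e^{-s\|\xi\|}\,ds$. Hence, by
\eqref{eq:poisson} and \eqref{eq:growth},
\[
\int_{\RN}|m(\xi)||E(i\xi,\x)|^2\,dw(\xi)\le C\int_0^1s^{\NN}p_s(\x,\x)\,ds
\le\frac C{v(\x)}.
\]
The Cauchy--Schwarz inequality now gives the case $n=0$ of
\begin{equation}\label{eq:induction}
|K_m(\x,\y)|\le C_n(1+d(\x,\y))^{-n}v(\x)^{-1/2}v(\y)^{-1/2}.
\end{equation}
Multiply \eqref{eq:kernel} by $ix_j$, use $ix_jE(i\xi,\x)=T_{j,\xi}E(i\xi,\x)$, and
integrate by parts. By \eqref{eq:Leibniz} we obtain
\[
i(y_j-x_j)K_m(\x,\y)=K_{\partial_jm}(\x,\y)
+\sum_{\alpha\in R}\frac{k(\alpha)}2\alpha_jK_{m^{\{\alpha\}}}(\x,\sigma_\alpha\y).
\]
Suppose that \eqref{eq:induction} holds for some $n$ on all bounded subsets of
$\mathcal S(\RN)$. Its right side is $G$-invariant in $\y$, so the identity yields
\[
(1+\|\x-\y\|)|K_m(\x,\y)|\le C_n'(1+d(\x,\y))^{-n}v(\x)^{-1/2}v(\y)^{-1/2}.
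\]
This implies \eqref{eq:induction} for $n+1$, so both estimates hold for all $n$. By
\eqref{eq:centers}, $v(\x)$ and $v(\y)$ are at least
$c(1+d(\x,\y))^{-\NN}w(B(\x,1+d(\x,\y)))$. It remains to take $n\ge M+\NN$.
\end{proof}

From now on, $\phi\in C_c^\infty(\RN)$ is a fixed function equal to $1$ near the
origin, and $\psi(\xi)=\phi(\xi/2)-\phi(\xi)$.

\begin{lemma}\label{lem:homog}
Let $m(\xi)=\Theta(\xi)\|\xi\|e^{-\|\xi\|}$, where $\Theta$ is a homogeneous
multiplier. Then $|K_{m,t}|\le C\KK_t$. The constant depends on $\Theta$ only through
bounds for its derivatives on the unit sphere.
\end{lemma}

\begin{proof}
Again let $t=1$. We have $m=\sum_{n\ge0}2^{-n}m_n(2^n\,\cdot)$ in $L^1(dw)$, where
\[
m_0=(1-\phi)m,\qquad m_n(\xi)=\psi(\xi)\Theta(\xi)\|\xi\|e^{-2^{-n}\|\xi\|}
\quad(n\ge1).
\]
The $m_n$ form a bounded subset of $\mathcal S(\RN)$. Put $s=d(\x,\y)$.
Lemma~\ref{lem:Schwartz} with $M=1$ and the lower bound in \eqref{eq:growth} give
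\begin{align*}
|K_{m,1}(\x,\y)|&\le\frac C{1+\|\x-\y\|}\sum_{n\ge0}\frac{2^n}{2^n+s}\,
\frac1{w(B(\x,2^n+s))}\\
&\le C\KK_1(\x,\y)\sum_{n\ge0}\frac{2^n(1+s)}{(2^n+s)^2}\le C'\KK_1(\x,\y).\qedhere
\end{align*}
\end{proof}

\section{Auxiliary facts on Hardy and \texorpdfstring{${\rm BMO}$}{BMO} spaces}

\subsection{Known results}
For $f\in L^1(dw)$ let
\[
\mathcal M_Pf(\x)=\sup_{\|\x-\x'\|<t}|P_tf(\x')|,\qquad
\mathcal Af(\x)=\Big(\iint_{\|\x-\x'\|<t}|Q_tf(\x')|^2
\frac{dw(\x')\,dt}{t\,w(B(\x,t))}\Big)^{1/2}.
\]
By \cite[Theorems 2.1--2.3]{ADH}, the integrability of either function is equivalent
to $f\in\HD$, and
\begin{equation}\label{eq:H1}
\|f\|_{\HD}\sim\|\mathcal M_Pf\|_1\sim\|\mathcal Af\|_1 .
\end{equation}
By the multiplier theorem \cite[Theorem 1.2]{DH-mult}, homogeneous multipliers act
boundedly on $\HD$. Thus
\begin{equation}\label{eq:mult}
\|\Sj f\|_1\le\|\Sj f\|_{\HD}\le C\|f\|_{\HD}.
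\end{equation}

The next two facts are needed only for Theorem~\ref{teo:FS}. Recall that
$\|b\|_{\BMO}$ is the supremum of $w(B)^{-1}\int_B|b-b_B|\,dw$ over Euclidean balls
$B$, where $b_B$ is the $dw$-average of $b$ over $B$. If $b$ is supported in $B(0,1)$,
then $|b_{B(0,2)}|\le C\|b\|_{\BMO}$, because $b$ vanishes on a fixed portion of
$B(0,2)$. So, by the John--Nirenberg inequality,
\begin{equation}\label{eq:JN}
\|b\|_2\le C\|b\|_{\BMO}\quad\text{if }\operatorname{supp}b\subseteq B(0,1).
\end{equation}
By \cite[Theorem 1.5]{DH-atoms}, $\HD$ is the Coifman--Weiss atomic Hardy space
\cite{CW} of $\mathbf X$. Hence
\begin{equation}\label{eq:pairing}
\Big|\int_{\RN}h\bar b\,dw\Big|\le C\|h\|_{\HD}\|b\|_{\BMO}
\end{equation}
for $h\in\HD\cap L^2(dw)$ and $b\in\BMO\cap L^2(dw)$. Indeed, for bounded $b$ one
integrates an atomic decomposition of $h$ term by term. For general $b$ one truncates
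its real and imaginary parts and uses dominated convergence.

\subsection{A tangential maximal function}
For $F\in L^1(dw)$ with values in $\mathbb C^{d+1}$, define $\mathcal M_PF$ using the
Euclidean norm, and set
\[
F^*(\x)=\sup_{t>0}\int_{\RN}\LL_t(\x,\y)\|P_tF(\y)\|\,dw(\y).
\]

\begin{lemma}\label{lem:max}
We have $\|F^*\|_1\le C\|\mathcal M_PF\|_1$.
\end{lemma}

\begin{proof}
Define $q\in(0,1)$ by $\NN(1-q)/q=1/4$. Put $U=\mathcal M_PF$ and
$\mu(\x)=\sum_{\sigma\in G}\mathcal M_{\rm HL}(U^q)(\sigma\x)$, where
$\mathcal M_{\rm HL}$ is the Hardy--Littlewood maximal operator of $\mathbf X$. Then
\begin{equation}\label{eq:mu}
\int_{d(\x,\z)<r}U(\z)^q\,dw(\z)\le w(B(\x,r))\,\mu(\x)\quad\text{for all }r>0 .
\end{equation}
Fix $\x$ and $t$, and let $\Omega_n=\{\y:2^{n-1}t\le t+d(\x,\y)<2^nt\}$, $n\ge1$. If
$\y\in\Omega_n$ and $\z\in B(\y,t)$, then $\|P_tF(\y)\|\le U(\z)$ and
$d(\x,\z)<2^nt$. Averaging over $\z$ and using \eqref{eq:mu} and \eqref{eq:centers},
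we get $\|P_tF(\y)\|^q\le C2^{n\NN}\mu(\x)$. Thus, on $\Omega_n$,
\[
\|P_tF(\y)\|\le C2^{n/4}\mu(\x)^{(1-q)/q}U(\y)^q,\qquad
\LL_t(\x,\y)\le\frac{C2^{-n/2}}{w(B(\x,2^nt))}.
\]
By \eqref{eq:mu}, the integral of the product over $\Omega_n$ is at most
$C2^{-n/4}\mu(\x)^{1/q}$. Hence $F^*\le C\mu^{1/q}$, and the lemma follows from the
boundedness of $\mathcal M_{\rm HL}$ on $L^{1/q}(dw)$.
\end{proof}

\subsection{Regularization}

\begin{lemma}\label{lem:reg}
Let $f\in L^1(dw)$ and $f_n=P_{1/n}f-P_nf$, $n\ge1$. Then $f_n\in\HD$ and
$\|\mathcal M_Pf\|_1\le\liminf_{n\to\infty}\|\mathcal M_Pf_n\|_1$.
\end{lemma}

\begin{proof}
We have $P_tf_n=\int_{t+1/n}^{t+n}Q_sf\,\frac{ds}s$, and $s^{-1}\KK_s$ decreases in
$s$. So Lemma~\ref{lem:homog} with $\Theta\equiv1$ and \eqref{eq:K} show that
\[
\mathcal M_Pf_n(\x)\le Cn^2\int_{\RN}\KK_{1/n}(\x,\y)|f(\y)|\,dw(\y),
\]
and that the right side is integrable. Since $\F f$ is bounded, dominated convergence
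in the inversion formula gives $P_tf_n\to P_tf$ pointwise. Thus
$\mathcal M_Pf\le\liminf_n\mathcal M_Pf_n$, and Fatou's lemma applies.
\end{proof}

\section{The defect in Jensen's inequality}\label{sec:defect}

In this section we assume \eqref{star}, and that $f$ and $F=(\Sj f)_{j=0}^d$ belong to
$L^1(dw)$.

\subsection{Two functions integrable over scales}
Put $u_t=P_tF$ and
\[
\delta_t(\x)=\int_{\RN}p_t(\x,\y)\|u_t(\y)\|\,dw(\y)-\|u_{2t}(\x)\| .
\]
Then $\delta_t\ge0$, because $u_{2t}=P_tu_t$. Moreover,
$\int\delta_t\,dw=\|u_t\|_1-\|u_{2t}\|_1$. For $0<a<b$ it follows that
\[
\int_a^b\int_{\RN}\delta_t\,dw\,\frac{dt}t
=\int_a^{2a}\|u_t\|_1\frac{dt}t-\int_b^{2b}\|u_t\|_1\frac{dt}t .
\]
Since $\|u_t\|_1\le\|F\|_1$, we conclude that
\begin{equation}\label{eq:telescope}
\int_{\RN}\int_0^\infty\delta_t(\x)\,\frac{dt}t\,dw(\x)\le(\log2)\|F\|_1 .
\end{equation}

The second function accounts for the reflected points that are far from $\x$. For a
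parameter $A\ge1$, let
\[
e_t(\x)=\sum_{\sigma\in G:\ \|\x-\sigma\x\|>At}\Big(\frac t{\|\x-\sigma\x\|}\Big)^{1/2}.
\]
As a function of $t$, each summand has norm at most $A^{-1/2}$ in $L^2(dt/t)$. Hence
\begin{equation}\label{eq:error}
\Big(\int_0^\infty e_t(\x)^2\,\frac{dt}t\Big)^{1/2}\le|G|A^{-1/2}.
\end{equation}
All constants below are independent of $A$.

\begin{lemma}\label{lem:split}
We have $\KK_t(\x,\y)\le CA^{\NN}p_t(\x,\y)+2e_t(\x)\LL_t(\x,\y)$.
\end{lemma}

\begin{proof}
Choose $\sigma\in G$ with $s:=d(\x,\y)=\|\sigma\x-\y\|$. If $\|\x-\y\|\le2A(t+s)$,
then $\KK_t(\x,\y)\le CA^{\NN}p_t(\x,\y)$, by \eqref{eq:growth} and the lower bound in
\eqref{eq:poisson}. Otherwise $s<\|\x-\y\|/2$, and so
\[
At<\tfrac12\|\x-\y\|\le\|\x-\sigma\x\|\le2\|\x-\y\| .
\]
In this case $\sigma$ occurs in the sum defining $e_t(\x)$, and
\[
\frac t{t+\|\x-\y\|}\le\Big(\frac{2t}{\|\x-\sigma\x\|}\Big)^{1/2}
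\Big(\frac t{t+s}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Main pointwise estimate}

\begin{lemma}\label{lem:main}
For all $\x\in\RN$ and $t>0$,
\[
\sup_{\|\x-\x'\|<2t}|Q_{2t}f(\x')|\le
CA^{\NN}\big(F^*(\x)\delta_t(\x)\big)^{1/2}+Ce_t(\x)F^*(\x).
\]
\end{lemma}

\begin{proof}
Fix $\x$ and $t$. Choose a unit vector $\nu\in\mathbb C^{d+1}$ such that
$u_{2t}(\x)=\|u_{2t}(\x)\|\nu$, and set $V(\y)=u_t(\y)-\|u_t(\y)\|\nu$. Then
$\|V\|\le2\|u_t\|$ and
\[
\|V\|^2=2\|u_t\|\big(\|u_t\|-\operatorname{Re}\langle u_t,\nu\rangle\big).
\]
By the choice of $\nu$, the integral of the last factor against
$p_t(\x,\y)\,dw(\y)$ is exactly $\delta_t(\x)$. Since $p_t\le C\LL_t$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int_{\RN}p_t(\x,\y)\|V(\y)\|\,dw(\y)\le C\big(F^*(\x)\delta_t(\x)\big)^{1/2}.
\end{equation}

Now apply Lemma~\ref{lem:algebra} to $P_tf$, with $\rho=\|u_t\|$. As
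$Q_{2t}=2Q_tP_t$, we get
\[
Q_{2t}f=2\,m(tD)\begin{pmatrix}V\\ \overline V\end{pmatrix},\qquad
m(\xi)=\Theta_\nu(\xi)\|\xi\|e^{-\|\xi\|}.
\]
By Lemma~\ref{lem:homog} and \eqref{eq:K}, for $\|\x-\x'\|<2t$,
\[
|Q_{2t}f(\x')|\le C\int_{\RN}\KK_t(\x,\y)\|V(\y)\|\,dw(\y),
\]
with $C$ independent of $\nu$. Insert the bound of Lemma~\ref{lem:split}. The first
resulting term is estimated by \eqref{eq:CS}, and the second by $\|V\|\le2\|u_t\|$ and
the definition of $F^*$.
\end{proof}

\section{Proof of the characterization of \texorpdfstring{$\HD$}{H1}}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
If $f\in\HD$, then \eqref{eq:mult} gives $\Sj f\in L^1(dw)$ and the right inequality.

We prove the left inequality first for $f\in\HD$, in the notation of
Section~\ref{sec:defect}. By the definition of $\mathcal A$, Lemma~\ref{lem:main}, and
\eqref{eq:error},
\begin{align*}
\mathcal Af(\x)&\le\Big(\int_0^\infty\sup_{\|\x-\x'\|<2t}|Q_{2t}f(\x')|^2\,
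\frac{dt}t\Big)^{1/2}\\
&\le CA^{\NN}F^*(\x)^{1/2}\Big(\int_0^\infty\delta_t(\x)\,\frac{dt}t\Big)^{1/2}
+CA^{-1/2}F^*(\x).
\end{align*}
Lemma~\ref{lem:max}, \eqref{eq:H1}, and \eqref{eq:mult} yield
$\|F^*\|_1\le C\|f\|_{\HD}$. Integrate in $\x$, and use \eqref{eq:H1}, the
Cauchy--Schwarz inequality, and \eqref{eq:telescope}. The result is
\[
\|f\|_{\HD}\le C_1A^{\NN}\|f\|_{\HD}^{1/2}\|F\|_1^{1/2}+C_1A^{-1/2}\|f\|_{\HD},
\]
where $C_1\ge1$ depends neither on $f$ nor on $A$. Take $A=4C_1^2$. Since
$\|f\|_{\HD}$ is finite, we obtain
\begin{equation}\label{eq:apriori}
\|f\|_{\HD}\le C\|F\|_1 .
\end{equation}

Finally, assume only that $f$ and $F$ are in $L^1(dw)$. The functions $f_n$ of
Lemma~\ref{lem:reg} belong to $\HD$, and $(\Sj f_n)_{j=0}^d=P_{1/n}F-P_nF$ has
$L^1(dw)$-norm at most $2\|F\|_1$. By \eqref{eq:apriori},
$\|f_n\|_{\HD}\le2C\|F\|_1$. Lemma~\ref{lem:reg} and \eqref{eq:H1} now show that
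$f\in\HD$, so \eqref{eq:apriori} applies to $f$.
\end{proof}

\section{Proof of the Fefferman--Stein decomposition}\label{sec:FS}

\begin{proof}[Proof of Theorem~\ref{teo:FS}]
Dilations preserve the $\BMO$-norm and commute with $\mathbf S^{\{j\}*}$, so we may
take $r=1$. Let $\omega(\x)=\max(1,\|\x\|)^{-L}$. This bounded function belongs to
$L^2(dw)$, because $L\ge\NN$. We shall prove that
\begin{equation}\label{eq:weighted}
\Big|\int_{\RN}f\bar b\,dw\Big|\le C\|b\|_{\BMO}\sum_{j=0}^d\|\omega\,\Sj f\|_1
\quad\text{for all }f\in L^2(dw),
\end{equation}
and then dualize.

{\bf Step 1: commutators.} Put $s=d(\x,\y)$. Since $\big|\|\x\|-\|\y\|\big|\le s$,
the ratio $\omega(\x)/\omega(\y)$ lies between $(1+s)^{-L}$ and $(1+s)^L$. Hence, for
$0<t\le1$,
\[
|\omega(\x)-\omega(\y)|\le Ls(1+s)^{L-1}\omega(\y)\le Lt(1+s/t)^L\omega(\y).
\]
Write $[T,\omega]f=T(\omega f)-\omega Tf$. For $m\in\mathcal S(\RN)$,
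Lemma~\ref{lem:Schwartz} with $M=L$ and \eqref{eq:K} show that $m(tD)$ is bounded on
$L^1(dw)$, and that
\begin{equation}\label{eq:comm}
\big\|[m(tD),\omega]f\big\|_1\le C_m\,t\,\|\omega f\|_1
\quad\text{for }f\in L^2(dw),\ 0<t\le1 .
\end{equation}
Let $Z_j=\Sj({\rm Id}-\phi(D))=\sum_{n\ge0}(\theta_j\psi)(2^{-n}D)$. The series
converges strongly on $L^2(dw)$. Summing \eqref{eq:comm} over $t=2^{-n}$, we get
$\|[Z_j,\omega]f\|_1\le C\|\omega f\|_1$.

{\bf Step 2: proof of \eqref{eq:weighted}.} Let
$h=({\rm Id}-\phi(D))(\omega f)\in L^1(dw)\cap L^2(dw)$. Then
\[
\Sj h=\omega Z_jf+[Z_j,\omega]f
=({\rm Id}-\phi(D))(\omega\,\Sj f)+[\phi(D),\omega]\Sj f+[Z_j,\omega]f .
\]
By Step 1, $\|\Sj h\|_1\le C\|\omega\,\Sj f\|_1+C\|\omega f\|_1$. As
$\mathbf S^{\{0\}}={\rm Id}$, Theorem~\ref{teo:main} gives
\[
\|h\|_{\HD}\le C\sum_{j=0}^d\|\omega\,\Sj f\|_1 .
\]
Also $\|\phi(D)(\omega f)\|_2\le C\|\omega f\|_1$, by Plancherel's theorem. On the
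support of $b$ we have $f=\omega f=h+\phi(D)(\omega f)$. Thus \eqref{eq:weighted}
follows from \eqref{eq:pairing} and \eqref{eq:JN}.

{\bf Step 3: duality.} By \eqref{eq:weighted}, the map
$(\omega\,\Sj f)_{j=0}^d\mapsto\int f\bar b\,dw$ is a well-defined bounded linear
functional on a subspace of $L^1(dw)^{d+1}$. The Hahn--Banach theorem provides
functions $\gamma_j$ with $\|\gamma_j\|_\infty\le C\|b\|_{\BMO}$ and
\[
\int_{\RN}f\bar b\,dw=\sum_{j=0}^d\int_{\RN}(\Sj f)\,\overline{\omega\gamma_j}\,dw
\quad\text{for all }f\in L^2(dw).
\]
The functions $g_j=\omega\gamma_j$ satisfy the required pointwise bound and belong to
$L^2(dw)$. The last identity says that $b=\sum_{j=0}^d\mathbf S^{\{j\}*}g_j$.
\end{proof}

\end{document}
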